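\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\rS}{\mathrm S}
\newcommand{\rk}{\mathrm k}
\newcommand{\BW}{\mathbb W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fF}{\mathfrak F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Shalika multiplicities by positivity]{Shalika multiplicities for finite general linear and unitary groups by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

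\begin{abstract}
We give a short proof of the formula of Shi and Wang for the Shalika multiplicities of the irreducible representations of $\GL_{2n}(\mathbb F_q)$ and $\mathrm U_{2n}(\mathbb F_q)$, for every prime power $q$. By induction, the formula for Deligne--Lusztig characters holds up to one error term for each maximal torus. These terms have average zero, and for large $q$ they are nonnegative, so they vanish. A congruence then gives the result for all $q$. The proof needs no character sheaves, weights or double cosets.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\mathbb F_q$ of characteristic $p$, with algebraic closure $\rk$, and a sign $\varepsilon=\pm1$. For $x=(x_{ij})\in M_n(\rk)$, put $\phi(x)=(x_{ij}^q)$ if $\varepsilon=1$, and $\phi(x)=(x_{ji}^q)$ if $\varepsilon=-1$. We equip $G=\GL_{2n}(\rk)$ with the Frobenius endomorphism
\begin{equation}\label{eq-F}
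F\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}\phi(a)&\phi(b)\\\phi(c)&\phi(d)\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}\phi(d)&-\phi(b)\\-\phi(c)&\phi(a)\end{pmatrix}^{-1},
\end{equation}
according as $\varepsilon=1$ or $-1$. Then $G^F$ is $\GL_{2n}(\mathbb F_q)$ or $\mathrm U_{2n}(\mathbb F_q)$, respectively. The Shalika subgroup
\[
\rS=\left\{\begin{pmatrix}h&hx\\0&h\end{pmatrix}: h\in\GL_n(\rk),\ x\in M_n(\rk)\right\}
\]
is the semidirect product of the $F$-stable subgroups $H=\{x=0\}\cong \GL_n(\rk)$ and $N=\{h=1\}$. A nontrivial additive character $\psi$ of $\mathbb F_q$ gives a character $\psi_\rS$ of $\rS^F$, whose value on the displayed matrix is $\psi(\tr x)$. We call $(G,F,\rS,\psi_\rS)$ the \emph{Shalika datum} with parameters $(n,q,\varepsilon,\psi)$.

\begin{defn}
The Shalika multiplicity of a virtual character $f$ of $G^F$ is
\[
S(f)=\frac1{|\rS^F|}\sum_{g\in \rS^F}f(g)\overline{\psi_\rS(g)}.
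\]
An irreducible representation $\pi$ has a Shalika model when $S(\pi)\neq0$.
\end{defn}

These models originate in the work of Jacquet and Shalika \cite{JS} on exterior square $L$-functions. Their uniqueness over $p$-adic fields is due to Jacquet and Rallis \cite{JR}. For $\GL_{2n}(\mathbb F_q)$, Prasad \cite{P} treated the cuspidal representations and Nien \cite{N} proved uniqueness. Shi and Wang \cite{SW} recently determined $S(\pi)$ for every irreducible $\pi$ and both signs $\varepsilon$. Shi \cite{Sh} has since studied twisted periods of Deligne--Lusztig characters for general spherical subgroups. The purpose of this paper is to derive the theorem of Shi and Wang from the classical theory in \cite{DL,LS}.

\subsection{Main results}

Let $G^*\cong\GL_{2n}(\rk)$ be the dual group, and let $s\in G^{*F}$ be semisimple, with centralizer $G^*_s$. Choose an $F$-stable maximal torus $T_1^*$ in an $F$-stable Borel subgroup of $G^*_s$, and let $\BW_s$ be its Weyl group in $G_s^*$. For $w\in\BW_s$ put $T^*_w=gT_1^*g^{-1}$, where $g\in G^*_s$ and $g^{-1}F(g)$ represents $w$. Form $\widetilde\BW_s=\BW_s\rtimes\langle\fF\rangle$, with $\langle\fF\rangle\cong\mathbb Z$ and $\fF w\fF^{-1}=F(w)$. Write $\sigma(\cdot)$ for the $\mathbb F_q$-rank.

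By Lusztig and Srinivasan \cite{LS}, each $F$-stable irreducible representation $\rho$ of $\BW_s$ has an extension $\widetilde\rho$ to $\widetilde\BW_s$, in which $\fF$ acts with finite order, such that the combination of Deligne--Lusztig characters
\begin{equation}\label{eq-LS}
\pi_{s,\rho}=\frac{(-1)^{\sigma(G)+\sigma(G_s^*)}}{|\BW_s|}\sum_{w\in\BW_s}\Tr(w\fF,\widetilde\rho)\,R_{T^*_w,s}
\end{equation}
is an irreducible character. These characters exhaust $\mathrm{Irr}(G^F)$.

Let $m_a$ be the multiplicity of $a\in\rk^\times$ as an eigenvalue of $s$. Then $\BW_s=\prod_a\fS_{m_a}$ is a product of symmetric groups.

\begin{defn}
The element $s$ is symplectic if $m_a=m_{a^{-1}}$ for all $a$, and $m_a$ is even whenever $a=a^{-1}$. In that case we set
\[
\BW_s^{\Sp}=\prod_{a=a^{-1}}(\fS_2\wr\fS_{m_a/2})\times\prod_{\{a,a^{-1}\},\ a\ne a^{-1}}\fS_{m_a}\ \subset\ \BW_s,
\]
where each factor of the second product is diagonal in $\fS_{m_a}\times\fS_{m_{a^{-1}}}$.
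\end{defn}

Up to conjugacy, this is the Weyl group of the centralizer of $s$ in a subgroup $\Sp_{2n}\subset G^*$ containing $s$. We shall prove the following.

\begin{thm}[{\cite[Theorem 1.4]{SW}}]\label{thm-main}
For every $q$ and both signs $\varepsilon$,
\[
S(\pi_{s,\rho})=
\begin{cases}
\big\langle\rho,\ \sgn\otimes\Ind_{\BW_s^{\Sp}}^{\BW_s}1\big\rangle_{\BW_s}&\text{if $s$ is symplectic,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\subsection{Methods and organization}

The main task is to compute $S(R_{T,\theta})$ for a Deligne--Lusztig character $R_{T,\theta}$. In \cite{SW} this is done by classifying the Borel orbits on $G/\rS$, realizing $R_{T,\theta}$ by a character sheaf through the theorems of Lusztig and Shoji, applying Deligne's theory of weights, and finding the leading term of a sum over $\mathbb F_{q^\nu}$ by Reeder's method \cite{R}. The more general results of \cite{Sh} use weights and the Springer action on cohomology.

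We replace these steps by an inequality. Section \ref{sec-prelim} collects the background. In Section \ref{sec-unip}, the character formula and induction on $n$ show that the expected value of $S(R_{T,\theta})$ is correct up to a multiple of one number $\delta(T)$, which is independent of $\theta$. Section \ref{sec-pos} proves that $\delta(T)=0$ from three observations:
\begin{itemize}
\item The average of $\delta(T)$ over the types of tori is zero.
\item For $n\ge2$ and large $q$, a positive multiple of $\delta(T)$ is the Shalika multiplicity of an irreducible representation. Hence $\delta(T)\ge0$.
\item For a large prime $r$, replacing $q$ by $q^r$ does not change $\delta(T)$ modulo $r$.
\end{itemize}
Section \ref{sec-irr} deduces Theorem \ref{thm-main}.

Several ingredients are borrowed. The statement of Theorem \ref{thm-DL} and the short argument of Section \ref{sec-irr} are from \cite{SW}. An induction on centralizers that leaves only a central term is how Deligne and Lusztig prove their orthogonality relations \cite[Theorems 6.8 and 6.9]{DL}. Reduction of periods by the character formula also appears in \cite{L,R,Sh}. The congruence for Green functions in Lemma \ref{lem-cong} is due to Hartley and Turull \cite{HT} in type $A$, and to Geck \cite{Ge} in general. We prove it by a cyclic shift on a restriction of scalars, a device from Digne's work \cite{Di}. Base change of prime degree is also used by Cotner \cite{Co} for the Mackey formula. The contribution of this paper is the positivity argument, combined with the congruence.

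\subsection{Convention}

We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$, and algebraic groups with their $\rk$-points. For a group $K$, we write $K_t$ for the centralizer of $t$ and $K_\uni$ for the set of unipotent elements. The center of $G$ is $Z$. Determinants of expressions in a permutation refer to its permutation matrix.

\section{Preliminaries: maximal tori and Green functions}\label{sec-prelim}

\subsection{Tori and matchings}

Let $T$ be an $F$-stable maximal torus of $G$, with weights $x_1,\dots,x_{2n}$ on $\rk^{2n}$. There is a permutation $w\in\fS_{2n}$, the \emph{type} of $T$, such that $x_i\circ F=x_{w(i)}^{\varepsilon q}$. This matches the $G^F$-classes of such tori with the conjugacy classes of $\fS_{2n}$ \cite[Corollary 1.14]{DL}. Let $T_w$ denote a torus of type $w$.

The rank $\sigma(T)$ is the dimension of the fixed space of $\varepsilon w$. Hence $(-1)^{\sigma(T)}=\det(-\varepsilon w)=\sgn(w)$. Since $\sigma(G)$ is $2n$ or $n$ according as $\varepsilon=1$ or $-1$, we get
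\begin{equation}\label{eq-sign}
e(T):=(-1)^{\sigma(G)+\sigma(T)}=\varepsilon^n(-1)^{\sigma(T)}=\varepsilon^n\sgn(w).
\end{equation}

\begin{defn}
A matching is an involution $m\in\fS_{2n}$ without fixed points. It defines a subtorus
\[
U_m=\{t\in T: x_i(t)=x_{m(i)}(t)\text{ for all }i\}\supset Z.
\]
Let $J(T)$ be the set of these subtori, and $J(T)^F$ the set of $F$-stable ones.
\end{defn}

The torus $U_m$ determines $m$, and it is $F$-stable exactly when $w$ commutes with $m$. In that case $w$ induces a permutation $\bar w\in\fS_n$ of the pairs of $m$, and
\begin{equation}\label{eq-order}
|U_m^F|=\det(q-\varepsilon\bar w).
\end{equation}

Let $\theta$ be a character of $T^F$, and let $(T^*,s)$ be dual to $(T,\theta)$, so that $R_{T^*,s}=R_{T,\theta}$. Recall from \cite[5.2 and 5.21]{DL} that $T^F$ is functorially a quotient of $X_*(T)=X^*(T^*)$. The character $\theta$ pulls back to $y\mapsto y(s)$, via a fixed embedding $\rk^\times\hookrightarrow\mathbb C^\times$. So, for an $F$-stable subtorus $U$, we have $\theta|_{U^F}=1$ if and only if $y(s)=1$ for all $y\in X_*(U)$. The weights $y_i$ of $T^*$ form the basis dual to the $x_i$. With $s_i=y_i(s)$, we obtain, for $U_m\in J(T)^F$,
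\begin{equation}\label{eq-dual}
\begin{aligned}
\theta|_{Z^F}=1&\iff \det s=1,\\
\theta|_{U_m^F}=1&\iff s_is_{m(i)}=1\text{ for all }i.
\end{aligned}
\end{equation}

\subsection{Deligne--Lusztig characters}\label{subsec-DL}

Let $K$ be a connected reductive group with Frobenius $F$. Let $T$ be an $F$-stable maximal torus and $B\supset T$ any Borel subgroup. The Green function is
\[
Q^K_T(u)=\mathcal L(u,X_B),\qquad X_B=\{gB\in K/B: g^{-1}F(g)\in B\,F(B)\},
\]
for $u\in K^F_\uni$. Here $\mathcal L$ is the alternating trace on compactly supported cohomology. The function does not depend on $B$ \cite[Corollary 4.3]{DL}. We write $Q_{T,F}^K$ when $F$ needs to be shown. We use the following standard facts.

\begin{itemize}
\item[(a)] \cite[Theorem 4.2]{DL} If $yu$ is a Jordan decomposition in $G^F$, with $y$ semisimple, then
\[
R_{T,\theta}(yu)=\frac1{|G_y^F|}\sum_{g\in G^F,\ g^{-1}yg\in T}\theta(g^{-1}yg)\,Q^{G_y}_{gTg^{-1}}(u).
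\]
\item[(b)] \cite[Theorems 6.8 and 7.1]{DL} If $s$ has distinct eigenvalues, then $e(T)R_{T^*,s}$ is an irreducible character.
\item[(c)] \cite[Theorems 7.1 and 9.16]{DL} We have $Q_T^G(1)=e(T)|G^F|_{p'}/|T^F|$, and $Q_T^G(u)=1$ for regular unipotent $u$.
\item[(d)] \cite[\S\S6.5 and 7.6]{Ca} The Steinberg character of $G^F$ is the average of $e(T_w)R_{T_w,1}$ over $w\in\fS_{2n}$. It has degree $q^{n(2n-1)}$ and vanishes at all unipotent $u\ne1$.
\item[(e)] \cite[\S3.3 and Theorem 3.4.1]{Ca} The group $H$ has $q^{n(n-1)}$ maximal tori that are $F$-stable. Counting them by type gives
\[
\frac1{n!}\sum_{v\in\fS_n}\frac1{\det(q-\varepsilon v)}=\frac{q^{n(n-1)}}{|H^F|}.
\]
\item[(f)] \cite[Theorem 3.2 and Proposition 3.3]{DL} For a finite group acting on a quasi-projective variety $X$ over $\rk$, the virtual character $\mathcal L(\cdot,X)$ is integer-valued. If a $p'$-element $c$ commutes with a $p$-element $u$, then $\mathcal L(cu,X)=\mathcal L(u,X^c)$.
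\end{itemize}

\subsection{Green functions under change of field}

Both lemmas in this subsection are known. Their proofs are short, so we include them.

\begin{lem}\label{lem-prod}
Suppose that $K=\prod_aK_a$ and that $F$ permutes the factors. Write $T=\prod_aT_a$, and let $d_a$ be the length of the orbit of $a$. With $a$ running over representatives of the orbits, projection identifies $K^F$ with $\prod_a K_a^{F^{d_a}}$, and
\[
Q^K_{T,F}(u)=\prod_aQ^{K_a}_{T_a,F^{d_a}}(u_a).
\]
\end{lem}

\begin{proof}
By the K\"unneth formula we may assume that there is one orbit, say $K_i=F^i(K_0)$ for $0\le i<d$. The assertion about $K^F$ is then clear. Take $B=\prod_iB_i$ with $B_i=F^i(B_0)$. The equations of $X_B$ become
\[
g_iB_i=F(g_{i-1}B_{i-1})\quad(0<i<d),\qquad g_0^{-1}F^d(g_0)\in B_0F^d(B_0).
\]
So projection identifies $X_B$ equivariantly with the variety of $(K_0,F^d,B_0)$.
\end{proof}

\begin{lem}\label{lem-cong}
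Let $r\ne p$ be a prime. The function $Q^G_{T,F^r}$ is $F$-invariant, and
\[
Q^G_{T,F^r}(u)\equiv Q^G_{T,F}(u)\pmod r\qquad\text{for }u\in G^F_\uni.
\]
\end{lem}

\begin{proof}
Give $G^r$, indexed by $\mathbb Z/r\mathbb Z$, the Frobenius $(g_i)\mapsto(F(g_{i-1}))$. Its fixed points form $G^{F^r}$, on which the shift $c:(g_i)\mapsto(g_{i+1})$ acts as $F$. The Borel subgroup $B^r\supset T^r$ gives the variety
\[
X=\{(g_iB)_i: g_i^{-1}F(g_{i-1})\in B\,F(B)\text{ for all }i\},
\]
and $\mathcal L(u,X)=Q^G_{T,F^r}(u)$ by Lemma \ref{lem-prod}. The group $G^{F^r}\rtimes\langle c\rangle$ acts on $X$, which proves the invariance.

Let $u\in G^F_\uni$. It commutes with $c$, so $(cu)^r=u^r$. Any integer-valued virtual character $\chi$ satisfies $\chi(g)\equiv\chi(g^r)\pmod r$. Since $X^c=X_B$, fact (f) gives
\[
\mathcal L(u,X)\equiv\mathcal L(cu,X)=\mathcal L(u,X_B)\pmod r.\qedhere
\]
\end{proof}

\section{A Unipotent Formulation}\label{sec-unip}

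In this section we reduce the computation of $S(R_{T,\theta})$ to one identity for each $F$-stable maximal torus $T$ of $G$.

\begin{defn}
We set $\delta(T)=\sA(T)-\sB(T)$, where
\[
\sA(T)=\frac{e(T)}{|\rS^F|}\sum_{u\in\rS^F_\uni}Q_T^G(u)\overline{\psi_\rS(u)},
\qquad
\sB(T)=\sum_{U\in J(T)^F}\frac1{|U^F|}.
\]
\end{defn}

These numbers depend only on the $G^F$-class of $T$.

\subsection{Semisimple elements of $\rS^F$}

\begin{lem}\label{lem-ss}
Let $t\in G^F$ be semisimple. If some eigenvalue of $t$ has odd multiplicity, then the $G^F$-class of $t$ does not meet $\rS^F$. Otherwise it meets $\rS^F$ in a single $\rS^F$-class, and this class meets $H^F$.
\end{lem}

\begin{proof}
Let $y\in\rS^F$ be semisimple, with image $h\in H^F$. Both $\langle y\rangle$ and $\langle h\rangle$ are complements of the normal Sylow $p$-subgroup $N^F$ of $\langle h\rangle N^F$. By the Schur--Zassenhaus theorem, $y$ is $N^F$-conjugate to $h$.

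By Lang's theorem, the semisimple classes of $G^F$ and of $H^F$ correspond, through their eigenvalues, to the multisets in $\rk^\times$ of size $2n$ and $n$ that are stable under $a\mapsto a^{\varepsilon q}$. The inclusion $H\subset G$ doubles every multiplicity. The lemma follows.
\end{proof}

Now let $t=\mathrm{diag}(h,h)\in H^F$ be semisimple. Let $E_a\subset\rk^n$ be the eigenspaces of $h$, and put $n_a=\dim E_a$ and $M_a=\mathrm{End}(E_a)$. The commutant of $h$ is $\prod_aM_a$. Hence
\[
G_t=\prod_aG_a,\qquad \rS_t=\prod_a\rS_a,
\]
where $G_a=\GL_2(M_a)$ and $\rS_a$ is its Shalika subgroup. Since $\phi(h)=h^\varepsilon$, the map $\phi$ sends $M_a$ to $M_{a^{\varepsilon q}}$. Let $d_a$ be the length of the orbit of $a$.

\begin{lem}\label{lem-cent}
With $a$ running over representatives of the orbits, we have $\rS_t^F=\prod_a\rS_a^{F^{d_a}}$ and $\psi_\rS|_{\rS_t^F}=\prod_a\psi_a$, where $(G_a,F^{d_a},\rS_a,\psi_a)$ is isomorphic to the Shalika datum with parameters
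\[
\big(n_a,\ q^{d_a},\ \varepsilon^{d_a},\ \psi\circ\Tr_{\mathbb F_{q^{d_a}}/\mathbb F_q}\big).
\]
\end{lem}

\begin{proof}
Write $d=d_a$. The map $F^d$ is given by \eqref{eq-F} with $(\phi^d,\varepsilon^d)$ in place of $(\phi,\varepsilon)$. On $M_a$, the map $\phi^d$ is a $q^d$-semilinear automorphism if $\varepsilon^d=1$, and a $q^d$-semilinear anti-automorphism if $\varepsilon^d=-1$. By the Skolem--Noether theorem it differs from the standard such map by an inner automorphism. By Lang's theorem a change of basis of $E_a$ makes it standard.

Finally, $\tr\phi(x)=(\tr x)^q$. So the orbit of $a$ contributes $\Tr_{\mathbb F_{q^d}/\mathbb F_q}(\tr x_a)$ to the trace of a $\phi$-fixed element $x=(x_a)$. This identifies $\psi_a$.
\end{proof}

\subsection{The error term}

\begin{prop}\label{pro-red}
Assume that $\delta$ vanishes for all Shalika data whose first parameter is less than $n$. Then, for all $T$ and $\theta$,
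\[
e(T)S(R_{T,\theta})=\#\{U\in J(T)^F:\theta|_{U^F}=1\}+\delta(T)\sum_{z\in Z^F}\theta(z).
\]
\end{prop}

\begin{proof}
The values of $\psi_\rS$ are $p$-th roots of unity, so $\psi_\rS$ is trivial on semisimple elements. Insert fact (a) into the definition of $S(R_{T,\theta})$, and collect terms according to $t=g^{-1}yg$. This gives $e(T)S(R_{T,\theta})=\sum_{t\in T^F}\theta(t)\sA(T,t)$, where
\[
\sA(T,t)=\frac{e(T)}{|\rS^F||G_t^F|}\sum_{\substack{g\in G^F\\ y=gtg^{-1}\in\rS}}\ \sum_{u\in(\rS_y^F)_\uni}Q^{G_y}_{gTg^{-1}}(u)\overline{\psi_\rS(u)}.
\]
By orthogonality of characters, we also have
\[
\#\{U\in J(T)^F:\theta|_{U^F}=1\}=\sum_{t\in T^F}\theta(t)\sB(T,t),
\qquad
\sB(T,t)=\sum_{\substack{U\in J(T)^F\\ t\in U}}\frac1{|U^F|}.
\]
For $t\in Z^F$ we have $\sA(T,t)-\sB(T,t)=\delta(T)$. It remains to prove that $\sA(T,t)=\sB(T,t)$ for noncentral $t$.

If some eigenvalue of $t$ has odd multiplicity, both sums are empty. Otherwise, Lemma \ref{lem-ss} lets us conjugate the pair $(T,t)$ by $G^F$ so that $t\in H^F$; this changes neither sum. By the same lemma, $g$ then runs over $\rS^FG_t^F$, a set of size $|\rS^F||G_t^F|/|\rS_t^F|$. The inner sum is constant on this set, because $\psi_\rS$ is invariant under conjugation by $\rS^F$ and $Q_T^{G_t}$ depends only on the $G_t^F$-class of $T$. Therefore
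\[
\sA(T,t)=\frac{e(T)}{|\rS_t^F|}\sum_{u\in(\rS_t^F)_\uni}Q^{G_t}_T(u)\overline{\psi_\rS(u)}.
\]

Put $T_a=T\cap G_a$, and let $a$ run over representatives of the orbits, as in Lemma \ref{lem-cent}. Each $T_a$ carries the Frobenius $F^{d_a}$. The rank $\sigma(T)$ is the sum of the $\mathbb F_{q^{d_a}}$-ranks of the $T_a$, and $n=\sum_a d_an_a$. So \eqref{eq-sign} gives $e(T)=\prod_ae(T_a)$. Lemmas \ref{lem-prod} and \ref{lem-cent} now show that
\[
\sA(T,t)=\prod_a\sA(T_a).
\]
On the other hand, $t\in U_m$ exactly when $m$ pairs weights that belong to the same eigenspace of $t$. An $F$-stable torus $U$ of this kind amounts to a choice of $U_a\in J(T_a)^{F^{d_a}}$ for each representative $a$, and then $U^F\cong\prod_aU_a^{F^{d_a}}$. Hence
\[
\sB(T,t)=\prod_a\sB(T_a).
\]
As $t$ is noncentral, every $n_a$ is less than $n$. By hypothesis the two products agree.
\end{proof}

\section{A Positivity Approach}\label{sec-pos}

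We retain the notation of Section \ref{sec-unip}, and prove that $\delta=0$.

\subsection{The average over tori}

\begin{lem}\label{lem-mean}
We have $\sum_{w\in\fS_{2n}}\delta(T_w)=0$.
\end{lem}

\begin{proof}
Since $|\rS^F|=q^{n^2}|H^F|$, fact (d) gives
\[
\frac1{(2n)!}\sum_w\sA(T_w)=\frac{q^{n(2n-1)}}{|\rS^F|}=\frac{q^{n(n-1)}}{|H^F|}.
\]
The matchings form one conjugacy class of $\fS_{2n}$. The centralizer $C=\fS_2\wr\fS_n$ of a matching maps onto $\fS_n$ by $w\mapsto\bar w$. We use \eqref{eq-order} and interchange the sums over $w$ and over matchings:
\[
\frac1{(2n)!}\sum_w\sB(T_w)=\frac1{|C|}\sum_{w\in C}\frac1{\det(q-\varepsilon\bar w)}=\frac1{n!}\sum_{v\in\fS_n}\frac1{\det(q-\varepsilon v)}.
\]
The two averages agree by fact (e).
\end{proof}

\subsection{Characters in general position}

\begin{lem}\label{lem-generic}
Suppose that $n\ge2$ and $q>8n^2$. For each $T$ there is a character $\theta$ of $T^F$ such that:
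\begin{itemize}
\item $e(T)R_{T,\theta}$ is an irreducible character;
\item $\theta|_{Z^F}=1$, and $\theta|_{U^F}\ne1$ for every $U\in J(T)^F$.
\end{itemize}
\end{lem}

\begin{proof}
Put $T'=T^*\cap\mathrm{SL}_{2n}$. By \eqref{eq-dual} and fact (b), it suffices to find $s\in T'^F$ with $s_i\ne s_j^{\pm1}$ for all $i<j$. Thus $s$ must avoid the kernels of the $2n(2n-1)$ characters $\alpha=y_i\pm y_j$.

The character lattice of $T'$ is $\mathbb Z^{2n}/\mathbb Z(1,\dots,1)$. Give it the norm $\|\gamma\|=\max_i\gamma_i-\min_i\gamma_i$, which $F$ multiplies by $q$. Each $\alpha$ has $\|\alpha\|\le2$, and $\alpha\neq0$ because $n\ge2$. Let $d$ be the index of the kernel of $\alpha$ in $T'^F$. Then $d\alpha$ is trivial on $T'^F$, so it factors through the Lang isogeny. That is, $d\alpha=(F-1)\gamma$ for some $\gamma\ne0$. Hence
\[
2d\ge\|(F-1)\gamma\|\ge(q-1)\|\gamma\|\ge8n^2.
\]
We have fewer than $4n^2$ subgroups, each of index at least $4n^2$. They cannot cover $T'^F$.
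\end{proof}

\subsection{Passing to a larger field}

Fix a Shalika datum with parameters $(n,q,\varepsilon,\psi)$ and an $F$-stable maximal torus $T$. Let $r>2n$ be a prime that does not divide $|G^F|$. In particular $r$ is odd and $r\neq p$. The character
\[
\psi^{(r)}(x)=\psi\big(r^{-1}\Tr_{\mathbb F_{q^r}/\mathbb F_q}x\big)
\]
of $\mathbb F_{q^r}$ is Galois invariant and extends $\psi$. The Shalika datum with parameters $(n,q^r,\varepsilon,\psi^{(r)})$ has Frobenius $F^r$. Let $\delta^{(r)}(T)$ be the value of $\delta$ at $T$ for this datum. Put $\mathcal O_r=\mathbb Z_{(r)}[\zeta]$, where $\mathbb Z_{(r)}$ is the localization of $\mathbb Z$ at $r$ and $\zeta$ is a primitive $p$-th root of unity.

\begin{lem}\label{lem-descent}
We have $\delta^{(r)}(T)-\delta(T)\in r\mathcal O_r$.
\end{lem}

\begin{proof}
If $T$ has type $w$ for $F$, it has type $w^r$ for $F^r$. Since $r>2n$, these permutations generate the same group. So $e(T)$ is unchanged, and $J(T)^{F^r}=J(T)^F$.

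The orbits of $F$ on $G^{F^r}$ have size $1$ or $r$. Hence the sum of an $F$-invariant $\mathcal O_r$-valued function over an $F$-stable subset is congruent, modulo $r$, to its sum over the fixed points. This gives $|\rS^{F^r}|\equiv|\rS^F|$, and $|U^{F^r}|\equiv|U^F|$ for $U\in J(T)^F$. These numbers are units of $\mathcal O_r$, because $r\nmid|G^F|$. Together with Lemma \ref{lem-cong}, it also gives
\[
\sum_{u\in\rS^{F^r}_\uni}Q^G_{T,F^r}(u)\overline{\psi^{(r)}_\rS(u)}\equiv\sum_{u\in\rS^F_\uni}Q^G_{T,F}(u)\overline{\psi_\rS(u)}\pmod{r\mathcal O_r}.
\]
So neither $\sA(T)$ nor $\sB(T)$ changes modulo $r\mathcal O_r$.
\end{proof}

\subsection{The formula for Deligne--Lusztig characters}

\begin{prop}\label{pro-vanish}
For every Shalika datum and every $T$, we have $\delta(T)=0$.
\end{prop}

\begin{proof}
We use induction on $n$, treating all $(q,\varepsilon,\psi)$ at once.

Let $n=1$. Then $\rS=ZN$, $\rS_\uni^F=N^F\cong\mathbb F_q$ and $J(T)=\{Z\}$. By fact (c), $Q^G_T(1)=1+e(T)q$, and $Q^G_T(u)=1$ for the other $u\in N^F$. Since $\psi$ is nontrivial, $\sA(T)=1/|Z^F|=\sB(T)$.

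Let $n\ge2$, and suppose first that $q>8n^2$. Take $\theta$ as in Lemma \ref{lem-generic}. Proposition \ref{pro-red} gives
\[
|Z^F|\,\delta(T)=S\big(e(T)R_{T,\theta}\big)\ge0,
\]
since $e(T)R_{T,\theta}$ is the character of a representation. This holds for every $T$. By Lemma \ref{lem-mean}, all the $\delta(T)$ are zero.

Now let $q$ be arbitrary. By the previous paragraph, $\delta^{(r)}(T)=0$ for all large primes $r$. By Lemma \ref{lem-descent}, $\delta(T)\in r\mathcal O_r$ for all such $r$. The coordinates of $\delta(T)\in\mathbb Q(\zeta)$ in the basis $1,\zeta,\dots,\zeta^{p-2}$ therefore have numerators divisible by infinitely many primes. So $\delta(T)=0$.
\end{proof}

\begin{thm}\label{thm-DL}
For every $F$-stable maximal torus $T$ of $G$ and every character $\theta$ of $T^F$,
\[
S(R_{T,\theta})=(-1)^{\sigma(G)+\sigma(T)}\,\#\{U\in J(T)^F:\theta|_{U^F}=1\}.
\]
\end{thm}

\begin{proof}
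This follows from Propositions \ref{pro-red} and \ref{pro-vanish}.
\end{proof}

\section{Multiplicities of irreducible representations}\label{sec-irr}

Fix a semisimple $s\in G^{*F}$, and let $s_1,\dots,s_{2n}$ be its coordinates in $T_1^*$. We follow the argument of \cite[Section 5]{SW}.

\subsection{A permutation representation}

Let $J_s$ be the set of matchings $m$ with $s_is_{m(i)}=1$ for all $i$. Equivalently, $J_s$ is the set of those subtori $\{t\in T_1^*:y_i(t)y_{m(i)}(t)=1\text{ for all }i\}$ that contain $s$. The group $\widetilde\BW_s$ permutes these subtori, with $\fF$ acting as $F$. Let $\Pi_s=\mathbb C[J_s]$.

Write $\chi^\lambda$ for the irreducible character of a symmetric group attached to a partition $\lambda$, with one-row partitions giving the trivial character.

\begin{lem}\label{lem-perm}
If $s$ is not symplectic, then $\Pi_s=0$. If $s$ is symplectic, then the restriction of $\Pi_s$ to $\BW_s$ is $\Ind_{\BW_s^{\Sp}}^{\BW_s}1$, and it is multiplicity free.
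\end{lem}

\begin{proof}
Put $I_a=\{i:s_i=a\}$. An element of $J_s$ consists of a matching of $I_a$ for each $a=a^{-1}$, and a bijection $I_a\to I_{a^{-1}}$ for each pair $\{a,a^{-1}\}$ with $a\ne a^{-1}$. Such data exist exactly when $s$ is symplectic. In that case $\BW_s$ permutes them transitively, with stabilizer $\BW_s^{\Sp}$. The last assertion follows from the classical decompositions
\begin{equation}\label{eq-classical}
\Ind_{\fS_l}^{\fS_l\times\fS_l}1=\sum_{\lambda\vdash l}\chi^\lambda\boxtimes\chi^\lambda,
\qquad
\Ind_{\fS_2\wr\fS_l}^{\fS_{2l}}1=\sum_{\lambda\vdash l}\chi^{2\lambda};
\end{equation}
for the second, see \cite[Chapter VII, (2.4)]{M}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Write $T_w^*=gT_1^*g^{-1}$ as in the introduction. Conjugation by $g^{-1}$ fixes $s$, and carries the action of $F$ on subtori of $T_w^*$ to that of $w\fF$ on subtori of $T_1^*$. Also $(-1)^{\sigma(T_w^*)}=(-1)^{\sigma(G_s^*)}\sgn(w)$. By \eqref{eq-dual}, Theorem \ref{thm-DL} therefore reads
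\[
S(R_{T_w^*,s})=(-1)^{\sigma(G)+\sigma(G_s^*)}\sgn(w)\Tr(w\fF,\Pi_s).
\]
Put $V=\widetilde\rho\otimes\sgn\otimes\Pi_s$, with $\fF$ acting trivially on $\sgn$. Substituting in \eqref{eq-LS}, we get
\[
S(\pi_{s,\rho})=\frac1{|\BW_s|}\sum_{w\in\BW_s}\Tr(w\fF,V)=\Tr(\fF,V^{\BW_s}).
\]
Representations of $\BW_s$ are self-dual, so $\dim V^{\BW_s}=\langle\rho,\sgn\otimes\Pi_s\rangle_{\BW_s}$. This dimension is $0$ or $1$ by Lemma \ref{lem-perm}.

If it is $0$, then $S(\pi_{s,\rho})=0$. If it is $1$, then $S(\pi_{s,\rho})$ is a root of unity, since $\fF$ acts on $V$ with finite order. It is also a nonnegative integer, so it equals $1$. In both cases
\[
S(\pi_{s,\rho})=\langle\rho,\sgn\otimes\Pi_s\rangle_{\BW_s},
\]
and Lemma \ref{lem-perm} turns this into Theorem \ref{thm-main}. \qed

\begin{cor}
Write $\rho=\boxtimes_a\chi^{\lambda_a}$, with $\lambda_a$ empty when $m_a=0$. Then $S(\pi_{s,\rho})\le1$. Equality holds if and only if $\lambda_a=\lambda_{a^{-1}}$ for all $a$, and all columns of $\lambda_a$ have even length for $a=\pm1$.
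\end{cor}

\begin{proof}
Tensoring with $\sgn$ transposes partitions. Now apply Theorem \ref{thm-main} and \eqref{eq-classical}.
\end{proof}

\end{document}
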